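\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{{\mathbb N}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the fast dimension spectrum]{A short proof of the fast dimension spectrum for the Thue--Morse potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the quadratic scale, the Birkhoff sums of the Thue--Morse potential are governed by the lengths of the constant blocks in the binary expansion. Gohlke, Lamprinakis and Schmeling determined the joint dimension spectrum of the corresponding lower and upper limits. We give a short and self-contained proof of their theorem. A quadratic inequality limits how much a single block can add to the Euclidean norm of the block lengths, and the upper bound follows by telescoping. The case of equality gives the lower bound, with one construction for all parameters.
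\end{abstract}

\maketitle

\section{Introduction and main result}

For a H\"older continuous potential over an expanding map, the level sets of the Birkhoff averages are described by the thermodynamic formalism \cite{PW}. If the potential is unbounded, its Birkhoff sums may grow superlinearly, and faster normalizations have dimension spectra of their own; see \cite{KLRW} for an example over the doubling map. Another example over this map is the potential $\psi(y) = \log \sin^2(\pi y)$, whose equilibrium measure is the Thue--Morse measure $\mu$. Its multifractal analysis at the linear scale can be found in \cite{BGKS}, and the effect of moving the singularity is studied in \cite{GKS,GLS2}. Gohlke, Lamprinakis and Schmeling \cite{GLS} identified $n^2$ as the critical scale for $\psi$ and computed the joint spectrum of the lower and upper limits at that scale. The purpose of this note is to simplify the proof of that result.

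We work on $\X = \{0,1\}^{\N}$, where two sequences that first differ at position $k$ have distance $2^{-k+1}$. The cylinder $[u]$ of all sequences that begin with a given word $u$ of length $n$ thus has diameter $2^{-n}$. Let $\mc D$ be the set of eventually constant sequences. Each $x \in \X \setminus \mc D$ splits into maximal constant \emph{blocks}, whose lengths we denote by $n_1, n_2, \ldots$ in order of appearance. Put
\[
N_m = \sum_{i=1}^m n_i, \qquad F_m(x) = \frac{1}{N_m^2} \sum_{i=1}^m n_i^2,
\]
and write $\underline{F}(x)$ and $\overline{F}(x)$ for the lower and upper limit of $F_m(x)$ as $m \to \infty$. The pair $(\underline{F}(x), \overline{F}(x))$ lies in the triangle
\[
\Delta = \{ (\alpha,\beta) : 0 \leqslant \alpha \leqslant \beta \leqslant 1 \}.
\]

This pair encodes the quadratic scaling of $\psi$ and $\mu$. If it equals $(\alpha,\beta)$ and we read $x$ as a binary expansion, then the Birkhoff sums of $\psi$, divided by $-n^2 \log 2$, have lower limit $\alpha$ and upper limit $\beta/(1-\beta)$. For $\log \mu([x_1 \cdots x_n])$, the corresponding limits are $\alpha/(1+\alpha)$ and $\beta$; see \cite[Prop.~1.2]{GLS}. We recall this only as motivation and do not use it below.

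Define $f$ on $\Delta$ by $f(0,0) = 1$ and
\[
f(\alpha,\beta) = \frac{\sqrt{\alpha\beta + \beta - \alpha} - \beta}{\sqrt{\alpha\beta + \beta - \alpha} + \sqrt{\alpha\beta}}
\qquad \text{for } \beta > 0.
\]
The main theorem of \cite{GLS} reads as follows, with the convention $\sup \varnothing = 0$.

\begin{theorem}[{\cite[Thm.~1.5]{GLS}}]
\label{THM:main}
For every $S \subset \Delta$,
\[
\dim_H \bigl\{ x \in \X \setminus \mc D : (\underline{F}(x), \overline{F}(x)) \in S \bigr\}
= \sup_{(\alpha,\beta) \in S} f(\alpha,\beta).
\]
In particular, the level set $\{ \underline{F} = \alpha, \overline{F} = \beta \}$ has Hausdorff dimension $f(\alpha,\beta)$ for every $(\alpha,\beta) \in \Delta$.
\end{theorem}

Our proof follows the growth of the Euclidean norm $R_m$ of $(n_1,\ldots,n_m)$. Asymptotically, a block raises this norm by at most $\kappa$ per digit, where $\kappa$ is a root of a quadratic polynomial, and blocks of bounded length contribute nothing. Since $R_m/N_m$ has upper limit $\sqrt{\beta}$, long blocks must repeatedly fill a proportion $\sqrt{\beta}/\kappa$ of the digits. The remaining proportion is $f(\alpha,\beta)$.

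The overall plan is that of \cite{GLS}, which contains the only earlier proof known to us. There, too, the lower bound comes from long blocks at geometrically growing positions, and the upper bound from the density of long blocks. Our Proposition~\ref{PROP:short-blocks} and Lemma~\ref{LEM:covering} are versions of \cite[Prop.~6.4 and Lemma~6.6]{GLS}, and $1/\kappa$ is the quantity called $\eta$ in that paper. Bugeaud and Liao \cite[Sec.~2]{BL} had used a similar plan for the longest block, including the use of the Stolz--Ces\`aro theorem in the lower bound.

The main simplification is the derivation of the density estimate. In \cite{GLS}, one truncates $F_m$, introduces a renormalized block density, and writes its increments as convex combinations. The estimate then follows from monotonicity properties of $\eta$, a distinction between three types of blocks, and a contraction argument. All of this is replaced by Lemma~\ref{LEM:slope} and a telescoping sum. In addition, the covering step becomes the summation of a geometric series. The lower bound needs neither a cutoff nor an approximation argument, and it includes the case $\alpha = 0$, which is only sketched in \cite{GLS}. No result of \cite{GLS} is used in the proof.

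\section{Estimates for a single block}
\label{SEC:block}

Given $(\alpha,\beta) \in \Delta$, we write $a = \sqrt{\alpha}$ and $b = \sqrt{\beta}$ throughout. We begin by expressing $f$ in terms of the polynomial
\[
P(t) = a(1+t^2) - b(1-t^2) - 2abt.
\]

\begin{lemma}
\label{LEM:kappa}
Let $\kappa$ be the largest $t \in [0,1]$ with $P(t) \leqslant 0$. Then $\kappa > 0$, $P(\kappa) = 0$, and
\[
f(\alpha,\beta) = 1 - \frac{b}{\kappa} \in [0,1].
\]
\end{lemma}

\begin{proof}
If $b = 0$, then $P$ vanishes identically, $\kappa = 1$, and the claim holds. Otherwise, $P(t) = (a+b)t^2 - 2abt - (b-a)$ is strictly convex with $P(0) \leqslant 0 \leqslant 2a(1-b) = P(1)$. Hence $\kappa$ is the larger root of $P$, that is,
\[
\kappa = \frac{\sqrt{\alpha\beta + \beta - \alpha} + ab}{a+b}.
\]
We have $\kappa \geqslant b > 0$ because $P(b) = (a-b)(1-b^2) \leqslant 0$. Finally,
\[
1 - f(\alpha,\beta) = \frac{b^2 + ab}{\sqrt{\alpha\beta + \beta - \alpha} + ab} = \frac{b}{\kappa}. \qedhere
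\]
\end{proof}

For $x \in \X \setminus \mc D$, set $N_0 = R_0 = 0$ and $R_m = (n_1^2 + \dots + n_m^2)^{1/2}$, so that $\sqrt{F_m(x)} = R_m/N_m$. Since $R_m^2 - R_{m-1}^2 = n_m^2$, the \emph{slope} of the $m$-th block can be written in two ways,
\begin{equation}
\label{EQ:slope}
t_m := \frac{R_m - R_{m-1}}{n_m} = \frac{n_m}{R_m + R_{m-1}} \in (0,1].
\end{equation}
Solving for $R_m$ and $R_{m-1}$ gives
\begin{equation}
\label{EQ:R-from-slope}
R_m = \frac{n_m}{2t_m} (1 + t_m^2), \qquad R_{m-1} = \frac{n_m}{2t_m} (1 - t_m^2).
\end{equation}

\begin{lemma}
\label{LEM:slope}
If $\underline{F}(x) = \alpha$ and $\overline{F}(x) = \beta$, then $\limsup_{m \to \infty} t_m \leqslant \kappa$.
\end{lemma}

\begin{proof}
Given $\eps > 0$, put $a' = \max\{a - \eps, 0\}$ and $b' = b + \eps$. For large $m$, we have $R_m \leqslant b' N_m$ and $a' N_{m-1} \leqslant R_{m-1}$, and therefore
\[
a' R_m \leqslant a'b' (N_{m-1} + n_m) \leqslant b' R_{m-1} + a'b' n_m.
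\]
By \eqref{EQ:R-from-slope}, this says that
\[
a'(1 + t_m^2) \leqslant b'(1 - t_m^2) + 2a'b' t_m.
\]
By continuity, the same inequality holds for $t = \limsup_{m \to \infty} t_m \in [0,1]$ in place of $t_m$. Letting $\eps \to 0$ yields $P(t) \leqslant 0$, and hence $t \leqslant \kappa$.
\end{proof}

\section{Lower bounds}
\label{SEC:lower}

It is convenient to describe a sequence $x$ by its set of \emph{cuts},
\[
C(x) = \{ n \in \N : x_n \neq x_{n+1} \},
\]
which equals $\{N_1, N_2, \ldots\}$ if $x \notin \mc D$. The following is a standard application of the mass distribution principle; compare \cite[Ch.~4]{Falconer} and \cite[Lemma~3.2]{GLS}.

\begin{lemma}
\label{LEM:mass}
Let $K \subset G \subset \N$. The Hausdorff dimension of $A = \{ x \in \X : K \subset C(x) \subset G \}$ is at least the lower density of $G \setminus K$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of a random point of $A$ with $x_1 = 0$, in which each element of $G \setminus K$ is a cut with probability $1/2$, independently of the others. A prefix of length $n$ determines the cuts in $[1,n-1]$. So, if $s > 0$ is smaller than the lower density of $G \setminus K$, there is a constant $c$ such that every cylinder of length $n$ has measure at most $c \, 2^{-sn}$. A set of diameter at most $2^{-n}$ lies in such a cylinder. Hence every countable cover $(U_j)$ of $A$ satisfies $1 \leqslant c \sum_j (\diam U_j)^s$, which gives $\dim_H A \geqslant s$.
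\end{proof}

We now construct points whose long blocks attain the bound of Lemma~\ref{LEM:slope}. By \eqref{EQ:R-from-slope}, a block has slope $\kappa$ exactly if $R_{m-1}/R_m = (1-\kappa^2)/(1+\kappa^2)$, and this dictates how the long blocks are spaced.

\begin{prop}
\label{PROP:lower}
For every $(\alpha,\beta) \in \Delta$, we have $\dim_H \{ \underline{F} = \alpha, \overline{F} = \beta \} \geqslant f(\alpha,\beta)$.
\end{prop}

\begin{proof}
Write $f = f(\alpha,\beta)$. We may assume that $f > 0$. Choose integers $0 = q_0 < q_1 < \cdots$ with
\[
\lim_{k \to \infty} \frac{q_{k-1}}{q_k} = \rho := \frac{1-\kappa^2}{1+\kappa^2} \in [0,1).
\]
For instance, take $q_1 = 1$, and for $k \geqslant 2$ take $q_k = \lceil q_{k-1}/\rho \rceil$ if $\rho > 0$ and $q_k = k!$ if $\rho = 0$. For $k \geqslant 1$, we split the interval $(q_{k-1}, q_k]$ at
\[
p_k = q_{k-1} + \lceil f \cdot (q_k - q_{k-1}) \rceil
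\]
and reserve the last $\ell_k = q_k - p_k \geqslant 0$ positions for a single block. To this end, let
\[
G = \N \cap \bigcup_{k \geqslant 1} [q_{k-1}, p_k], \qquad
K = \{ p_k, q_k : k \geqslant 1 \} \cup \{ n \in G : n \text{ is a square} \},
\]
and let $A$ be as in Lemma~\ref{LEM:mass}. The set $G$ contains an initial segment of each $\N \cap (q_{k-1}, q_k]$ of relative length at least $f$, so its lower density is at least $f$. The set $K$ has density zero, because $q_k$ grows at least exponentially. Thus $\dim_H A \geqslant f$, and it remains to compute $\underline{F}$ and $\overline{F}$ on $A$.

Let $x \in A$. Then $x \notin \mc D$, as $K$ is infinite, and each non-empty interval $(p_k, q_k]$ is a block of $x$. Any other block $(N_{i-1}, N_i]$ lies between two consecutive squares $j^2$ and $(j+1)^2$, with $j \geqslant 0$, so that $n_i \leqslant 2j+1 \leqslant 3\sqrt{N_i}$. Together, these other blocks contribute at most $3 N_m^{3/2}$ to $R_m^2$. With $T_k = \ell_1^2 + \dots + \ell_k^2$, we obtain
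\[
F_m(x) = \frac{T_k}{N_m^2} + O\bigl(N_m^{-1/2}\bigr) \qquad \text{whenever } q_k \leqslant N_m \leqslant p_{k+1}.
\]
Every sufficiently large cut lies in one of these ranges, and both endpoints of each range are cuts. Consequently,
\[
\overline{F}(x) = \limsup_{k \to \infty} \frac{T_k}{q_k^2}, \qquad
\underline{F}(x) = \liminf_{k \to \infty} \frac{T_k}{p_{k+1}^2}.
\]
Since $1 - f = b/\kappa$ by Lemma~\ref{LEM:kappa}, we have
\[
\lim_{k \to \infty} \frac{\ell_k}{q_k} = (1-f)(1-\rho) = \frac{2b\kappa}{1+\kappa^2} = b \sqrt{1-\rho^2}.
\]
The Stolz--Ces\`aro theorem therefore gives
\[
\lim_{k \to \infty} \frac{T_k}{q_k^2} = \lim_{k \to \infty} \frac{\ell_k^2}{q_k^2 - q_{k-1}^2} = b^2.
\]
Moreover, $p_k/q_k \geqslant f > 0$, so we may divide by $\lim_{k \to \infty} p_k/q_k = 1 - 2b\kappa/(1+\kappa^2)$ and find
\[
\frac{\sqrt{T_k}}{p_{k+1}}
= \frac{\sqrt{T_k}}{q_k} \cdot \frac{q_k}{q_{k+1}} \cdot \frac{q_{k+1}}{p_{k+1}}
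\xrightarrow{k \to \infty} \frac{b(1-\kappa^2)}{1 + \kappa^2 - 2b\kappa} = a.
\]
The last equality is the relation $P(\kappa) = 0$. Hence $\overline{F}(x) = \beta$ and $\underline{F}(x) = \alpha$.
\end{proof}

\section{Upper bounds}
\label{SEC:upper}

Given $\Lambda \in \N$, we call a block \emph{short} if its length is at most $\Lambda$. For $x \in \X \setminus \mc D$, let $B_m$ be the total length of the short blocks among the first $m$ blocks, and put
\[
\delta_\Lambda(x) = \liminf_{m \to \infty} \frac{B_m}{N_m}.
\]
Summing the slope estimate over all blocks bounds this density.

\begin{prop}
\label{PROP:short-blocks}
If $\underline{F}(x) = \alpha$ and $\overline{F}(x) = \beta$, then $\delta_\Lambda(x) \leqslant f(\alpha,\beta)$ for every $\Lambda \in \N$.
\end{prop}

\begin{proof}
Let $\eps > 0$. For all large $i$, Lemma~\ref{LEM:slope} gives $t_i \leqslant \kappa + \eps$. If $i$ is large and the $i$-th block is short, then \eqref{EQ:slope} and $R_i \geqslant \sqrt{i}$ even give $t_i \leqslant \Lambda/\sqrt{i} \leqslant \eps$. By telescoping,
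\[
R_m = \sum_{i=1}^m t_i n_i \leqslant \kappa (N_m - B_m) + \eps N_m + O(1).
\]
Dividing by $N_m$ and taking the upper limit yields $b \leqslant \kappa (1 - \delta_\Lambda(x)) + \eps$. As $\eps$ was arbitrary, $\delta_\Lambda(x) \leqslant 1 - b/\kappa = f(\alpha,\beta)$.
\end{proof}

To pass from densities to dimensions, we use the classical Hausdorff--Cantelli argument \cite{BD}. The cover depends only on the density bound, so it treats uncountably many level sets at once.

\begin{lemma}
\label{LEM:covering}
For $s \geqslant 0$, the set
\[
E(s) = \{ x \in \X \setminus \mc D : \delta_\Lambda(x) \leqslant s \text{ for all } \Lambda \in \N \}
\]
has Hausdorff dimension at most $s$.
\end{lemma}

\begin{proof}
Fix $\eps > 0$, and give a block of length $n$ the weight
\[
w(n) = \begin{cases} 2^{-n-\eps n} & \text{if } n \leqslant \Lambda, \\ 2^{-\eps n} & \text{if } n > \Lambda. \end{cases}
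\]
Since $W := \sum_{n \geqslant 1} w(n) \leqslant 2^{-\eps} + \sum_{n > \Lambda} 2^{-\eps n}$, we can choose $\Lambda$ such that $W < 1$. Consider a word $u$ of length $N$ with block lengths $n_1, \ldots, n_m$, and let $B$ be the total length of its short blocks. Call $u$ \emph{good} if $B \leqslant (s+\eps) N$. In that case,
\[
(\diam [u])^{s+2\eps} = 2^{-(s+2\eps)N} \leqslant 2^{-B-\eps N} = \prod_{i=1}^m w(n_i).
\]
A word is determined by its first letter and its block lengths, so
\[
\sum_{u \text{ good}} (\diam [u])^{s+2\eps} \leqslant 2 \sum_{m \geqslant 1} W^m < \infty.
\]
Every point of $E(s)$ has arbitrarily long good prefixes. For each $L$, the cylinders of the good words of length at least $L$ therefore cover $E(s)$, and their contribution to this series tends to $0$ as $L \to \infty$. Thus $\dim_H E(s) \leqslant s + 2\eps$ for every $\eps > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
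Let $s = \sup_S f$. The set $\{ (\underline{F}, \overline{F}) \in S \}$ contains the level set of every $(\alpha,\beta) \in S$, so its dimension is at least $s$ by Proposition~\ref{PROP:lower}. It is contained in $E(s)$ by Proposition~\ref{PROP:short-blocks}, so its dimension is at most $s$ by Lemma~\ref{LEM:covering}.
\end{proof}

\end{document}
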